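# Painlevé VI of arbitrary rank as a Zhukovsky–Volterra gyrostat

Claude

*Autonomous unpublished manuscript*

**Abstract.** Levin, Olshanetsky and Zotov proved that the sixth Painlevé equation is equivalent to a non-autonomous gyrostat on $\mathfrak{sl}_2$. We extend this to every rank. Takasaki's $n$-particle Painlevé VI system, with all five couplings arbitrary, is carried by an explicit canonical transformation to a gyrostat $\kappa\dot S=[S,J(S)+\Lambda]$ on a minimal coadjoint orbit of $GL_{n+1}$. We also prove the quantum version of this equivalence. On every coadjoint orbit, the gyrostat has an elliptic Lax pair satisfying the classical reflection equation, and all its solutions are meromorphic in the upper half-plane.

## 1. Introduction

Let $\tau$ lie in the upper half-plane $\mathbb H$, let $\Gamma=\mathbb Z+\tau\mathbb Z$, and let $\wp$ be the Weierstrass function of $\Gamma$. Label the half-periods by
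$$z_k=(k_1+k_2\tau)/2,\qquad k\in\{0,1\}^2,$$
and write $0$ for $(0,0)$. Put $t=\tau/2\pi\mathrm i$. A dot denotes the $t$-derivative.

The $BC_n$ Inozemtsev Hamiltonian [I] is $H=\frac12\sum_i p_i^2-U$, where
$$U=g^2\sum_{i<j}\big(\wp(q_i-q_j)+\wp(q_i+q_j)\big)+\frac12\sum_{i=1}^n\sum_k g_k^2\,\wp(q_i+z_k).\tag{1}$$
Takasaki's Painlevé VI system of rank $n$ [T1, T2] is
$$\kappa\dot q_i=\partial H/\partial p_i,\qquad \kappa\dot p_i=-\partial H/\partial q_i.\tag{2}$$
For $n=1$ and $\kappa=1$ this is the elliptic form of Painlevé VI.

### Previous results

Levin, Olshanetsky and Zotov [LOZ2] proved that for $n=1$ the system (2) is a non-autonomous Zhukovsky–Volterra gyrostat, that is, an Euler top with an added linear term. Mostovskii and Zotov extended the autonomous correspondence to the classical and quantum $BC_1$ van Diejen model [MZ1, MZ2]. These results concern one particle.

The following is known in higher rank.

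* The type $A$ Calogero–Moser system, which has one coupling, is equivalent to the elliptic Euler–Arnold top [LOZ1]. A $\mathbb Z_2$-reduction of that top, and a three-component gyrostat with matrix-valued components, are studied in [LOZ3].
* The system (2) has a Lax pair in particle coordinates [T1]. It is also a Hamiltonian reduction of matrix Painlevé VI [BCR].
* Domanevsky and Zotov [DZ] construct $BC_n$ systems of interacting tops. There the tops are additional degrees of freedom attached to the particles.
* For a subfamily of couplings, the stationary quantum Hamiltonian is a quadratic expression in generators of $\mathfrak{sl}_{n+1}$ [GGR]. See [Tk] for quasi-exact solvability of the Inozemtsev model and [Tu] for the $n=1$ quantum top.

### What is new

Theorem 1 identifies (2) itself with a single gyrostat, for every $n$ and all five couplings. No particle coordinates or gauge constraints remain. To my knowledge, such an equivalence was previously known only for $n=1$.

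Theorem 2 is the corresponding non-stationary quantum equivalence, with no integrality condition on the couplings. Theorem 3 gives the Lax pair, the reflection equation and the Painlevé property for the gyrostat on all of $\mathfrak{gl}_{n+1}$. We work with the linear Poisson structure and do not treat the quadratic algebra of [LOZ2].

The proofs use the Shibukawa–Ueno $R$-operator [SU] in the form of Felder and Pasquier [FP], and the $K$-operator of Komori and Hikami [KH]. We prove the properties of these operators that we need.

## 2. Results

### 2.1 Notation

Let $\vartheta$ be the odd Jacobi theta function, so that
$$\vartheta(x+1)=-\vartheta(x),\qquad \vartheta(x+\tau)=-e^{-\pi\mathrm i\tau-2\pi\mathrm ix}\vartheta(x).$$
Put
$$\vartheta_k(x)=e^{\pi\mathrm ik_2x+\pi\mathrm ik_2^2\tau/4}\vartheta(x+z_k),\quad E_k=\frac{\vartheta_k'}{\vartheta_k},\quad \rho_k=\frac{\vartheta_k''}{\vartheta_k},\quad c=\frac{\vartheta'''(0)}{3\vartheta'(0)},$$
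$$\phi^k(v,s)=\frac{\vartheta'(0)\,\vartheta_k(s+v)}{\vartheta(v)\,\vartheta_k(s)},\qquad \varepsilon_{kl}=(-1)^{k_1l_2+k_2l_1}.$$
We omit the index $k=0$ from $E$, $\rho$ and $\phi$.

We use the following standard facts. Each $E_k$ is odd, $\dot\vartheta_k=\frac12\vartheta_k''$, and $\dot\phi=\partial_v\partial_s\phi$. The ratio $\vartheta(2x)/\prod_k\vartheta_k(x)$ depends only on $\tau$. Moreover,
$$E_k'(x)=c-\wp(x+z_k),\qquad E_k(x)^2=\wp(x+z_k)+\rho_k(x)-c,\tag{3}$$
$$\phi^k(v,s)=e^{\pi\mathrm ik_2v}\phi(v,s+z_k)=\frac1v+E_k(s)+\frac v2\big(\rho_k(s)-c\big)+O(v^2).\tag{4}$$
The function $\phi^k$ has period $1$ in $s$, and
$$\phi^k(v,s+\tau)=e^{-2\pi\mathrm iv}\phi^k(v,s),\qquad \phi^k(v+2z_l,s)=\varepsilon_{kl}\,e^{-2\pi\mathrm il_2s}\phi^k(v,s).\tag{5}$$

Set $N=2n$. Let $\Theta$ be the $N$-dimensional space of entire functions with
$$f(x+1)=f(x),\qquad f(x+\tau)=e^{-\pi\mathrm iN\tau-2\pi\mathrm iNx}f(x).$$
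We identify the spaces $\Theta$ for different $\tau$ by means of the basis
$$\theta_\mu(x)=\sum_{d\in\mu+N\mathbb Z}e^{\pi\mathrm id^2\tau/N+2\pi\mathrm idx},\qquad \mu\in\mathbb Z/N.$$
Operators on $\Theta$ are regarded, and differentiated, as matrices in this basis. Since $\dot\theta_\mu=\theta_\mu''/2N$, differentiating the coordinates of a $\tau$-dependent $f\in\Theta$ gives
$$Df=\dot f-f''/2N.\tag{6}$$

Let $(hf)(x)=f(-x)$, so that $h\theta_\mu=\theta_{-\mu}$. The even functions form a subspace $V\subset\Theta$ of dimension $n+1$. We extend endomorphisms of $V$ and linear forms on $V$ by zero on the odd functions.

For $a\in\mathbb Z^2$ put $\omega_a=(a_1+a_2\tau)/N$ and
$$(T_af)(x)=e^{2\pi\mathrm ia_2x+\pi\mathrm ia_2\omega_a}f(x+\omega_a).$$
Then $T_a\theta_\mu=e^{2\pi\mathrm ia_1(\mu+a_2/2)/N}\theta_{\mu+a_2}$, so the $T_a$ are constant matrices. They satisfy
$$T_aT_b=e^{2\pi\mathrm i(a_1b_2-a_2b_1)/N}T_bT_a,\qquad hT_ah=T_{-a}=T_a^{-1}.\tag{7}$$
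In particular, the four matrices $h_k=hT_k$ are involutions.

Every $X\in\mathfrak{gl}(\Theta)$ is the sum of its components
$$X_a=\tfrac1N\operatorname{tr}(T_aX)\,T_{-a},\qquad a\in(\mathbb Z/N)^2.$$
A prime on a sum means that $a=0$ is omitted.

### 2.2 The gyrostat

Define
$$J(X)={\sum_a}'\wp(\omega_a)X_a,\qquad \Lambda_k=\frac1{2N}\partial_x^2-E_k(x)\partial_x+n\rho_k(x).\tag{8}$$
Here $J$ is the inverse inertia tensor of the elliptic top [LOZ1]. By (7), $J$ commutes with conjugation by $h$, so $J(S)$ preserves $V$ when $S\in\mathfrak{gl}(V)$. Lemma 2 below shows that each $\Lambda_k$ also preserves $V$.

For four constants $b_k$, put $\Lambda=\sum_kb_k\Lambda_k\in\mathfrak{gl}(V)$. The **gyrostat of rank $n$** is
$$\kappa\dot S=[S,\,J(S)+\Lambda],\qquad S\in\mathfrak{gl}(V)\cong\mathfrak{gl}_{n+1}.\tag{9}$$
It has the form $\kappa\dot S=\{\mathcal H,S\}$, where
$$\mathcal H=-\tfrac14\operatorname{tr}SJ(S)-\tfrac12\operatorname{tr}S\Lambda,\qquad \{\operatorname{tr}SX,\operatorname{tr}SY\}=-2\operatorname{tr}S[X,Y]\tag{10}$$
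for $X,Y\in\mathfrak{gl}(V)$.

### 2.3 The classical equivalence

Let $\mathcal Q_\tau$ be the set of $q\in\mathbb C^n$ for which the $2n$ points $\pm q_i$ are distinct modulo $\Gamma$. Write $\partial_i$, $\nabla$ and $\Delta$ for derivatives in $q$. Put
$$F(x)=\prod_{i=1}^n\vartheta(x-q_i)\vartheta(x+q_i)\in V,$$
$$W_*=\sum_{i<j}\log\big(\vartheta(q_i-q_j)\vartheta(q_i+q_j)\big),\quad W_k=\sum_i\log\vartheta_k(q_i),\quad W=gW_*+\sum_kg_kW_k,$$
$$\gamma=2(n-1)g+\sum_kg_k,\qquad \lambda=\frac{\gamma-\kappa}2.$$

We have $F(q_j)=0$ and $(\partial_iF)(q_j)=-\delta_{ij}F'(q_j)$. Hence $F,\partial_1F,\dots,\partial_nF$ is a basis of $V$ for $q\in\mathcal Q_\tau$. Define $\xi\in V^*$ and $S\in\mathfrak{gl}(V)$ by
$$\xi(F)=\lambda,\qquad \xi(\partial_iF)=p_i+\partial_iW,\qquad S=2F\otimes\xi.\tag{11}$$
Explicitly, for $f\in V$,
$$Sf=2\Big(\lambda\frac{f(0)}{F(0)}-\sum_i\big(p_i+\partial_iW-2\lambda E(q_i)\big)\frac{f(q_i)}{F'(q_i)}\Big)F.$$

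**Theorem 1.** Let $n\ge1$ and $b_k=g_k-g/2$, and suppose $\lambda\ne0$. Let $\mathcal O_\lambda\subset\mathfrak{gl}(V)$ be the $2n$-dimensional coadjoint orbit of rank one matrices with trace $2\lambda$.

(a) Let $G$ be the group generated by the signed permutations of the pairs $(q_i,p_i)$ and the translations
$$(q_i,p_i)\mapsto(q_i+1,p_i),\qquad (q_i,p_i)\mapsto(q_i+\tau,p_i+2\pi\mathrm i\kappa).$$
For each $\tau$, the map (11) is a symplectic isomorphism from $(\mathcal Q_\tau\times\mathbb C^n)/G$ onto a dense open subset of $\mathcal O_\lambda$. This subset consists of the matrices whose image is spanned by a function with simple zeros.

(b) If $\kappa\ne0$, then $(q(\tau),p(\tau))$ solves (2) if and only if $S(\tau)$ solves (9).

(c) If $\kappa=0$, then $H-\mathcal H(S)$ depends only on $\tau$. Thus the autonomous Inozemtsev system is the autonomous gyrostat.

For $\kappa\ne0$, the assumption $\lambda\ne0$ excludes no system (2). Indeed, reversing the signs of all the couplings preserves $H$ and replaces $\gamma$ by $-\gamma$.

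Conversely, $Ng=2\lambda+\kappa-\sum_kb_k$, so every gyrostat (9) on every $\mathcal O_\lambda$ arises in this way.

### 2.4 The quantum equivalence

Let $\widehat U$ be the potential (1) with $g^2$ and $g_k^2$ replaced by $g(g-1)$ and $g_k(g_k-1)$. Put $\Pi=(1+h)/2$.

For a holomorphic function $\Psi$ of $f\in V$, denote its first and second differentials at $f$ by $\Psi'$ and $\Psi''$. Define
$$(\widehat{\mathcal H}\Psi)(f)=-\frac1N{\sum_a}'\wp(\omega_a)\,\Psi''(\Pi T_{-a}f,\Pi T_af)+\Psi'(\Lambda f).$$
This is the normally ordered quantization of (10) under $\xi\mapsto-\partial/\partial f$. It is a quadratic element of $U(\mathfrak{gl}_{n+1})$, acting through linear vector fields on $V$.

**Theorem 2.** Let $n\geq 1$, let $\kappa,g,g_k$ be arbitrary, and put $b_k=g_k-(g-1)/2$. There is a function $e(\tau)$ such that
$$\Big(\kappa\partial_t-\tfrac12\Delta+\widehat U\Big)\big(e^W\Psi(F,\tau)\big)=e^W\Big(\big(\kappa\partial_t-\widehat{\mathcal H}+e(\tau)\big)\Psi\Big)(F,\tau)$$
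for every local holomorphic $\Psi(f,\tau)$ homogeneous of degree $-\lambda$ in $f$. Locally on $\mathcal Q_\tau$, every holomorphic function of $(q,\tau)$ equals $e^W\Psi(F,\tau)$ for a unique such $\Psi$.

For $\kappa\ne0$, the term $e(\tau)$ is removed by a factor depending only on $\tau$. For $\kappa=0$, it shifts the energy.

### 2.5 Lax pair and Painlevé property

Define linear operators on $\mathfrak{gl}(\Theta)$ by
$$\mathbf R(z,u)X=\sum_ae^{2\pi\mathrm ia_2z/N}\phi(z,\omega_a+u)X_a,\qquad \mathbf R_k(z,u)=e^{-\pi\mathrm ik_2u}\,\mathbf R(z-z_k,u).$$
Define $r_k$ and $m_k$ by expanding the traceless part of $\mathbf R_k(z,u)X$ as
$$r_k(z)X+u\,m_k(z)X+O(u^2).$$
Let $P=\frac1N\sum_aT_{-a}\otimes T_a$ be the flip of $\Theta\otimes\Theta$. Then $r_{12}(z)=(r_0(z)\otimes\mathrm{id})P$ is Belavin's classical $r$-matrix. Put
$$\nu_k=\frac12\sum_l\varepsilon_{kl}b_l,\qquad S^{(k)}=\delta_{k0}S-\nu_kh_k,$$
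$$L(z)=\sum_kr_k(z)S^{(k)},\qquad M(z)=\sum_km_k(z)S^{(k)}.$$
This is a symmetric specialization of the Lax pair of the elliptic Schlesinger system, as in the case $N=2$ treated in [LOZ2, CLOZ].

**Theorem 3.** Let the $b_k$ be arbitrary, and let $S\in\mathfrak{gl}(V)$ have any rank.

(a) For $S(\tau)$ of constant trace, equation (9) is equivalent to
$$\kappa(\dot L-\partial_zM)=[M,L].$$

(b) With subscripts $1,2$ denoting tensor factors,
$$\{L_1(z),L_2(w)\}=[r_{12}(z-w),L_1(z)+L_2(w)]-[h_2r_{12}(z+w)h_2,\,L_1(z)-L_2(w)].$$
In particular, the spectral invariants of $L$ Poisson commute.

(c) If $\kappa\ne0$, every local solution of (9) extends to a single-valued meromorphic function on $\mathbb H$.

**The case $n=1$.** Here $V=\Theta$, $h=1$, and the $T_k$ with $k\ne0$ are Pauli matrices up to sign. Formula (14) below gives, modulo scalars,
$$\Lambda=-\sum_{k\ne0}\nu_k\,e^{-\pi\mathrm ik_2z_k}\Big(\frac{\vartheta'(0)}{\vartheta(z_k)}\Big)^2T_k.$$
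This is the gyrostatic momentum $\nu'$ of [LOZ2].

## 3. Differential operators for $J$ and $\Lambda$

From now on, $\equiv$ denotes equality up to a multiple of the evident term: $1$, the identity operator, $F$, $F\otimes F$, or the function being acted on. The coefficient of that term may depend only on $\tau$ and the fixed parameters.

Put $A=T_{(1,0)}$ and $B=T_{(0,1)}$. By (5) and (7), the function $Z(z)=\mathbf R(z,u)X$ satisfies
$$Z(z+1)=A^{-1}Z(z)A,\qquad Z(z+\tau)=e^{-2\pi\mathrm iu}B^{-1}Z(z)B.\tag{12}$$
Its only pole modulo $\Gamma$ is a simple pole at $0$, with residue $X$.

**Lemma 1.** Let $Z$ be meromorphic and satisfy (12). Suppose its poles modulo $\Gamma$ are simple, at points $\zeta_j$, with residues $Z_j$.

* If $Nu\notin\Gamma$, then $Z=\sum_j\mathbf R(z-\zeta_j,u)Z_j$.
* If $u=0$ and $\operatorname{tr}Z=0$, then $Z=\sum_jr_0(z-\zeta_j)Z_j$.

*Proof.* Multiply the $a$-component of the difference by $e^{-2\pi\mathrm ia_2z/N}$. The result is entire, has period $1$, and has multiplier $e^{-2\pi\mathrm i(\omega_a+u)}$ under $z\mapsto z+\tau$. Its Fourier coefficients therefore vanish unless $\omega_a+u\in\Gamma$. In the second case, the remaining component $a=0$ vanishes by the trace condition. ∎

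The lemma also applies to functions with values in $\mathfrak{gl}(\Theta)^{\otimes2}$, with all operations performed in the first factor.

View $\Theta\otimes\Theta$ as a space of functions $f(x,y)$, and put
$$\Omega=\frac1N{\sum_a}'\wp(\omega_a)\,T_{-a}\otimes T_a.$$

**Lemma 2.** On symmetric functions in $\Theta\otimes\Theta$,
$$-\Omega\equiv\frac1{2N}(\partial_x-\partial_y)^2-E(x-y)(\partial_x-\partial_y)+n\rho(x-y).\tag{13}$$
Each $\Lambda_k$ preserves $V$, and
$$\Lambda_k\equiv\frac12\sum_l\varepsilon_{kl}\,\big(m_l(0)h_l\big)\big|_V.\tag{14}$$

*Proof.* Consider the operators
$$(Rf)(x,y)=\phi(z,s)f\big(y+\tfrac zN,x-\tfrac zN\big)-\phi(-Nu,s)f(x+u,y-u),\qquad s=x-y+u-\tfrac zN,$$
$$(K_kf)(x)=\phi^k(2z,s)f\big(\tfrac{2z}N-x\big)-\phi^k(-Nu,s)f(x+u),\qquad s=x+\tfrac u2-\tfrac zN.$$

*Step 1: they preserve $\Theta\otimes\Theta$ and $\Theta$, respectively.* By (5), each term has the required multipliers in $x$ and $y$. It remains to check that the poles cancel, and one pole modulo $\Gamma$ suffices.

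For $R$, the two values of $f$ coincide at $s=0$, so the pole cancels. For $K_k$, the residue at $s=-z_k$ is
$$e^{2\pi\mathrm ik_2z}f(x_0+2z_k)-e^{-\pi\mathrm ik_2Nu}f(x_0),\qquad x_0=\tfrac zN+\tfrac u2-z_k.$$
It vanishes because $N$ is even, which gives
$$f(x_0+2z_k)=e^{-\pi\mathrm iNk_2\tau-2\pi\mathrm iNk_2x_0}f(x_0)=e^{-2\pi\mathrm ik_2z-\pi\mathrm ik_2Nu}f(x_0).$$

*Step 2: they satisfy (12) in $z$.* For $R$, the conjugations act in the first factor. If $(Zf)(x)=\psi(x)f(\eta(x))$, then
$$(T_a^{-1}ZT_af)(x)=e^{2\pi\mathrm ia_2(\eta(\tilde x)-\tilde x)}\psi(\tilde x)f(\eta(\tilde x)+\omega_a),\qquad \tilde x=x-\omega_a.$$
For $R$ the same formula holds, with $x$ also replaced by $\tilde x$ in the second argument of $f$.

The difference $\eta(x)-x$ equals $u-s$ in the first term of $R$, equals $u-2s$ in the first term of $K_k$, and equals $u$ in both second terms. Comparison with (5) gives (12).

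*Step 3: identification.* By Step 1, the poles in $z$ come only from the first argument of $\phi$ or $\phi^k$. Thus $R$ has a simple pole at $z=0$ with residue $P$.

Since $(h_lf)(x)=e^{-2\pi\mathrm il_2x+\pi\mathrm il_2\omega_l}f(\omega_l-x)$, formula (5) shows that $K_k$ has residue $\frac12\varepsilon_{kl}e^{-\pi\mathrm il_2u}h_l$ at $z_l$. Lemma 1 now gives
$$R=(\mathbf R(z,u)\otimes\mathrm{id})P,\qquad K_k=\frac12\sum_l\varepsilon_{kl}\,\mathbf R_l(z,u)h_l.\tag{15}$$

*Step 4: expansion.* Take the coefficient of $u^1$ in (15) and let $z\to0$.

By (3) and (4), the right side of the first identity gives $cP-\Omega$. With $\delta=\partial_x-\partial_y$, the left side gives
$$E'(x-y)(P-1)+\frac{\delta^2}{2N}-E(x-y)\delta+n\big(\rho(x-y)-c\big).$$
Restricting to symmetric functions proves (13).

The left side of the second identity gives
$$\tfrac12E_k'(x)(h-1)+\frac{\partial_x^2}{2N}-E_k(x)\partial_x+n\big(\rho_k(x)-c\big).$$
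On $V$ this equals $\Lambda_k-nc$. Hence $\Lambda_kV\subset\Theta$, and since $\Lambda_k$ preserves parity, $\Lambda_kV\subset V$. The right side gives $\frac12\sum_l\varepsilon_{kl}m_l(0)h_l$ plus a scalar. This proves (14). ∎

## 4. Theta function identities

The classical Frobenius–Stickelberger identity states that
$$\big(E(x)-E(y)-E(x-y)\big)^2=\wp(x)+\wp(y)+\wp(x-y).$$
Shift $x$ and $y$ by $z_k$ and use (3). This gives
$$2E(x-y)\big(E_k(x)-E_k(y)\big)+2E_k(x)E_k(y)\equiv\rho_k(x)+\rho_k(y)+\rho(x-y).\tag{16}$$

For a function $Y(q,\tau)$, put
$$\mathcal D_YF=\nabla Y\cdot\nabla F-2\dot YF.$$
Let $W_\circ=W_*+\frac12\sum_kW_k$.

**Lemma 3.** The following identities hold:
$$\mathcal D_{W_k}F\equiv DF+\Lambda_kF,\tag{17}$$
$$\mathcal D_{W_\circ}F\equiv N\,DF,\tag{18}$$
$$\Delta F\equiv4DF+\sum_k\Lambda_kF,\tag{19}$$
$$(\Pi\otimes\Pi)\,\Omega(F\otimes F)\equiv DF\otimes F+F\otimes DF-\frac12\sum_i\partial_iF\otimes\partial_iF.\tag{20}$$
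Consequently,
$$\mathcal D_WF\equiv\gamma\,DF+\sum_k(g_k-g/2)\Lambda_kF.\tag{21}$$

*Proof.* List the points $\pm q_i$ as $Q_1,\dots,Q_N$, and put $\alpha_I=E(x-Q_I)$. Then
$$\frac{F'}F=\sum_I\alpha_I,\qquad \frac{\dot F}F=\frac12\sum_I\rho(x-Q_I),\qquad \frac{F''}F=\frac{2\dot F}F+2\sum_{I<I'}\alpha_I\alpha_{I'},$$
$$\frac{\partial_iF}F=E(x+q_i)-E(x-q_i).$$

*Proof of (17).* Put $y=Q_I$ in (16), sum over $I$ and divide by $2$. Since $\sum_IE_k(Q_I)=0$ and $\sum_i\rho_k(q_i)=2\dot W_k$, we obtain
$$E_k(x)F'+\nabla W_k\cdot\nabla F\equiv n\rho_k(x)F+2\dot W_kF+\dot F.$$
By (6) and (8), this is (17).

*Proof of (18).* The duplication formula for $\vartheta$ gives
$$\sum_{I'\ne I}E(Q_I-Q_{I'})=\pm\partial_iW_\circ\quad\text{for }Q_I=\pm q_i,\qquad \sum_{I<I'}\rho(Q_I-Q_{I'})\equiv4\dot W_\circ.$$
Apply (16) with $k=0$ to the pair $(x-Q_I,x-Q_{I'})$ and sum over $I<I'$. The result is
$$2\nabla W_\circ\cdot\nabla F+F''-2\dot F\equiv2(N-1)\dot F+4\dot W_\circ F,$$
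which is (18).

*Proof of (19).* We have
$$\partial_i^2F/F=\rho(x+q_i)+\rho(x-q_i)-2E(x+q_i)E(x-q_i).$$
Applying (16) with $k=0$ to $(x+q_i,x-q_i)$ gives
$$\partial_i^2F\equiv2E(2q_i)\partial_iF-\rho(2q_i)F.$$
By the duplication formula, $\Delta F\equiv\sum_k\mathcal D_{W_k}F$. Now use (17).

*Proof of (20).* Put $\beta_I=E(y-Q_I)$. Apply (16) with $k=0$ to $(x-Q_I,y-Q_I)$ and sum over $I$:
$$-E(x-y)\sum_I(\alpha_I-\beta_I)+n\rho(x-y)\equiv\sum_I\alpha_I\beta_I-\frac{\dot F}F(x)-\frac{\dot F}F(y).$$
Together with (13), this yields
$$\frac{\Omega(F\otimes F)}{F\otimes F}\equiv\frac{DF}F(x)+\frac{DF}F(y)+\frac1N\frac{F'}F(x)\frac{F'}F(y)-\sum_I\alpha_I\beta_I.$$
Take the part that is even in both $x$ and $y$. The third term drops out because $F'/F$ is odd. For $Q_I=\pm q_i$, the even part of $\alpha_I$ is $\mp\partial_iF/2F$. This proves (20).

Finally, $W=gW_\circ+\sum_k(g_k-g/2)W_k$ and $Ng+\sum_k(g_k-g/2)=\gamma$. So (21) follows from (17) and (18). ∎

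The next lemma is a special case of the source identity of Langmann and Takemura [LT]. We include a proof in our normalization.

**Lemma 4.** We have
$$\tfrac12\nabla W\cdot\nabla W\equiv U+\gamma\dot W,\qquad \tfrac12\Delta W\equiv\widehat U-U.$$

*Proof.* The second identity follows from (3). The first follows, on expanding the square, from these three relations:
$$\nabla W_k\cdot\nabla W_l\equiv\delta_{kl}\sum_i\wp(q_i+z_k)+\dot W_k+\dot W_l,$$
$$\nabla W_k\cdot\nabla W_*\equiv2(n-1)\dot W_k+\dot W_*,$$
$$\tfrac12\nabla W_*\cdot\nabla W_*\equiv\sum_{i<j,\pm}\wp(q_i\pm q_j)+2(n-1)\dot W_*.$$

For $k=l$, the first relation follows from (3). For $k\ne l$, the function $E_k-E_l$ is odd and elliptic, with residues $1$ at $z_k$ and $-1$ at $z_l$. Hence $(E_k-E_l)^2\equiv\wp(x+z_k)+\wp(x+z_l)$. By (3), this says $2E_kE_l\equiv\rho_k+\rho_l$, as required.

For the second relation, add (16) at $(q_i,q_j)$ and at $(q_i,-q_j)$, divide by $2$, and sum over $i<j$.

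In the third relation, the terms involving only two indices give
$$\sum_{i<j,\pm}E(q_i\pm q_j)^2\equiv\sum_{i<j,\pm}\wp(q_i\pm q_j)+2\dot W_*.$$
The terms involving three indices $i<j<j'$ form the sum of
$$E(x_1-x_2)E(x_1-x_3)+E(x_2-x_1)E(x_2-x_3)+E(x_3-x_1)E(x_3-x_2)$$
over the four triples $(x_1,x_2,x_3)=(q_i,\pm q_j,\pm q_{j'})$. By (16), this expression is
$$\equiv\tfrac12\big(\rho(x_1-x_2)+\rho(x_1-x_3)+\rho(x_2-x_3)\big).$$
Each $\rho(q_i\pm q_j)$ occurs in two of the four triples, and each pair of indices lies in $n-2$ index triples. These terms therefore contribute $2(n-2)\dot W_*$ in total. ∎

## 5. Proof of Theorem 1

The orbit $\mathcal O_\lambda$ is the quotient of $\{(F,\xi):\xi(F)=\lambda\}$ by the scalings $(F,\xi)\mapsto(\sigma F,\sigma^{-1}\xi)$. The canonical bracket $\{\xi_\mu,F_{\mu'}\}=\delta_{\mu\mu'}$ induces the bracket (10), and the symplectic form is $d(\xi(dF))$. Here $dF$ is the differential of the coordinates of $F$.

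**Image and fibres.** If $0\ne f\in V$, then $f/\vartheta^N$ is a polynomial of degree at most $n$ in $\wp$. Hence $f$ is proportional to $F$ for some $q$, which is unique up to signed permutations and lattice translations. The zeros of $f$ are simple exactly when $q\in\mathcal Q_\tau$. Once $q$ is chosen, $S$ determines $\xi$, and hence $p$.

It remains to see how $p$ depends on the choice of $q$. Signed permutations and the shifts $q_i\mapsto q_i+1$ preserve $F$ and $dW$, so $p$ transforms as a covector.

The shift $q_i\mapsto q_i+\tau$ multiplies $F$ by $e^{-2\pi\mathrm i\tau-4\pi\mathrm iq_i}$. For fixed $S$, it therefore changes $\xi(\partial_jF)$ by $-4\pi\mathrm i\lambda\delta_{ij}$. It changes $\partial_jW$ by $-2\pi\mathrm i\gamma\delta_{ij}$. So $p_j$ changes by
$$2\pi\mathrm i(\gamma-2\lambda)\delta_{ij}=2\pi\mathrm i\kappa\,\delta_{ij}.$$
Thus the fibres are exactly the $G$-orbits.

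**The Hamiltonian.** Put $v_i=\xi(\partial_iF)=p_i+\partial_iW$. By Lemma 4,
$$H\equiv\tfrac12v\cdot v-\nabla W\cdot v+\gamma\dot W.$$
Apply $\xi\otimes\xi$ to (20), and $\xi$ to (21). Since $(\xi\otimes\xi)\,\Omega(F\otimes F)=\frac14\operatorname{tr}SJ(S)$, we get
$$\tfrac12v\cdot v\equiv2\lambda\,\xi(DF)-\tfrac14\operatorname{tr}SJ(S),$$
$$\nabla W\cdot v\equiv2\lambda\dot W+\gamma\,\xi(DF)+\tfrac12\operatorname{tr}S\Lambda.$$
As $\gamma-2\lambda=\kappa$, it follows that
$$H\equiv\mathcal H(S)-\kappa\big(\xi(DF)-\dot W\big).\tag{22}$$
For $\kappa=0$, this is (c).

**The symplectic form and the flow.** Now let $\tau$ vary. We have $\xi(dF)=v\cdot dq+\xi(DF)\,dt$, so
$$p\cdot dq=\xi(dF)-dW-\big(\xi(DF)-\dot W\big)dt.\tag{23}$$
At fixed $\tau$, this shows that the map is symplectic, and hence locally biholomorphic. This completes (a).

Combining (22) and (23), we find, for some function $e(\tau)$,
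$$\kappa\,p\cdot dq-H\,dt=\kappa\,\xi(dF)-\mathcal H\,dt-\kappa\,dW+e(\tau)\,dt.$$
The last two terms are closed. The Poincaré–Cartan forms of (2) and (9) therefore have the same exterior derivative. For $\kappa\ne0$, the solutions of each system are the integral curves of the kernel of this two-form. This proves (b). ∎

**Remark.** Formulas (22) and (23) also hold for $\lambda=0$, with $T^*\mathbb P(V)$ in place of $\mathcal O_\lambda$. The zero section $\xi=0$ is then invariant. So if $\kappa=\gamma\ne0$, the zeros of any nonzero solution of the linear system $\kappa Df=-\Lambda f$ in $V$ solve (2) wherever they are simple.

## 6. Proof of Theorem 2

Put $\ell=-\lambda$, so that $\kappa-\gamma=2\ell$. Let $\psi(q,\tau)=\Psi(F,\tau)$. Homogeneity gives, at the point $F$,
$$\Psi'(F)=\ell\psi,\qquad \Psi''(F,\cdot)=(\ell-1)\Psi'.$$
Also $\dot\psi=\dot\Psi+\Psi'(DF)$. By Lemma 4,
$$\begin{aligned}
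e^{-W}\big(\kappa\partial_t-\tfrac12\Delta+\widehat U\big)(e^W\psi)
&\equiv\kappa\dot\psi-\tfrac12\Delta\psi-\nabla W\cdot\nabla\psi+2\ell\dot W\psi\\
&=\kappa\dot\Psi+\kappa\Psi'(DF)-\tfrac12\Delta\psi-\Psi'(\mathcal D_WF).
\end{aligned}$$

By the chain rule, $\Delta\psi=\sum_i\Psi''(\partial_iF,\partial_iF)+\Psi'(\Delta F)$. Then (19) and (20) give
$$\tfrac12\Delta\psi\equiv2\ell\,\Psi'(DF)-\Psi''\big((\Pi\otimes\Pi)\Omega(F\otimes F)\big)+\tfrac12\sum_k\Psi'(\Lambda_kF).$$

Substitute this and (21). The coefficient of $\Psi'(DF)$ is $\kappa-2\ell-\gamma=0$. What remains is $\kappa\dot\Psi-\widehat{\mathcal H}\Psi$, with $b_k=g_k-g/2+1/2$. By homogeneity, each suppressed term is $\psi$ times a function of $\tau$ that does not depend on $\Psi$.

Finally, $(\sigma,q)\mapsto\sigma F$ is a local biholomorphism $\mathbb C^*\times\mathcal Q_\tau\to V$, because $F,\partial_1F,\dots,\partial_nF$ is a basis. This proves the last assertion. ∎

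## 7. Proof of Theorem 3

We first record the symmetries of $L$ and $M$. From $\phi(-v,-s)=-\phi(v,s)$ and (7),
$$\operatorname{Ad}h\circ\mathbf R(-z,-u)=-\mathbf R(z,u)\circ\operatorname{Ad}h.$$
Use (12) to shift the argument by $2z_k$, and note that $T_k^{-1}h=h_k$. This gives
$$\operatorname{Ad}h\circ\mathbf R_k(-z,-u)=-\mathbf R_k(z,u)\circ\operatorname{Ad}h_k.\tag{24}$$
Each $S^{(k)}$ commutes with $h_k$. Expanding (24) and (12) in $u$ therefore gives
$$hL(-z)h=-L(z),\qquad hM(-z)h=M(z),\tag{25}$$
$$L(z+2z_k)=T_k^{-1}L(z)T_k,\qquad M(z+2z_k)=T_k^{-1}\big(M(z)-2\pi\mathrm ik_2L(z)\big)T_k.\tag{26}$$

### Proof of (a)

The heat equation for $\phi$ gives $\dot r_0=\partial_zm_0$. We also have
$$r_k(z)=r_0(z-z_k),\qquad m_k(z)=m_0(z-z_k)-\pi\mathrm ik_2\,r_0(z-z_k),\qquad \dot z_k=\pi\mathrm ik_2.$$
Hence $\dot r_k=\partial_zm_k$ for all $k$, and
$$\dot L-\partial_zM=r_0(z)\dot S.$$

The function $M^{(k)}=M+\pi\mathrm ik_2L$ is regular at $z_k$. By (25) and (26),
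$$M^{(k)}(2z_k-z)=h_kM^{(k)}(z)h_k,$$
so $M^{(k)}(z_k)$ commutes with $h_k$.

Thus $[M,L]=[M^{(k)},L]$ has at most a simple pole at $z_k$, with residue $[M^{(k)}(z_k),S^{(k)}]$. This residue is zero for $k\ne0$ and equals $[M(0),S]$ for $k=0$. Moreover, $[M,L]$ is traceless and satisfies (12) with $u=0$. By Lemma 1,
$$[M,L]=r_0(z)[M(0),S].$$

By (3) and (4), $m_0(0)S=\sum_a'E'(\omega_a)S_a$, which equals $cS-J(S)$ plus a scalar. By (14), $\sum_k\nu_km_k(0)h_k$ restricts on $V$ to $\Lambda$ plus a scalar. Since $M(0)$ commutes with $h$, we obtain $[M(0),S]=[S,J(S)+\Lambda]$. Therefore
$$\kappa(\dot L-\partial_zM)-[M,L]=r_0(z)\big(\kappa\dot S-[S,J(S)+\Lambda]\big).$$
The matrix in parentheses is traceless, so it is the residue of the right side at $z=0$. This proves (a).

### Proof of (b)

We claim that, for every $X\in\mathfrak{gl}(\Theta)$,
$$\big[r_{12}(z-w),\,(r_0(z)X)_1+(r_0(w)X)_2\big]=-\big(r_0(z)\otimes r_0(w)\big)[P,X_1].\tag{27}$$
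As a function of $z$, the left side satisfies (12) with $u=0$ in the first factor, and its trace over that factor vanishes. It is regular at $z=w$, because $P$ commutes with $Y_1+Y_2$ for every $Y$. Its residue at $z=0$ is
$$[r_{12}(-w),X_1]=-(\mathrm{id}\otimes r_0(w))[P,X_1].$$
Lemma 1 proves (27).

In tensor form, the bracket (10) is $\{S_1,S_2\}=-[P+h_2Ph_2,S_1]$. For any involution $Y$, one has $[P+Y_2PY_2,Y_1]=0$. We may therefore include the constant residues and write
$$\{L_1(z),L_2(w)\}=-\sum_k\big(r_k(z)\otimes r_k(w)\big)\big(1+\mathrm{id}\otimes\operatorname{Ad}h_k\big)[P,S^{(k)}_1].$$

By (27), the terms without $\operatorname{Ad}h_k$ sum to
$$C(z,w)=[r_{12}(z-w),L_1(z)+L_2(w)].$$
By (24), the other terms sum to $-h_2C(z,-w)h_2$. Using (25) gives the stated formula.

The right side of that formula is a commutator with $L_1(z)$ plus a commutator with $L_2(w)$. Hence $\{\operatorname{tr}L(z)^i,\operatorname{tr}L(w)^j\}=0$.

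### Proof of (c)

We adapt Malgrange's method [Ma]. Let $S$ solve (9) on a small disc $\mathbb D\subset\mathbb H$. Let $\varpi:\mathcal E\to\mathbb H$ be the family of curves $\mathbb C/\Gamma$.

Define a vector bundle $\mathcal V$ of rank $N$ on $\mathcal E$ by requiring its sections to satisfy
$$y(z+1)=A^{-1}y(z),\qquad y(z+\tau)=e^{(2\pi\mathrm iz+\pi\mathrm i\tau)/N}B^{-1}y(z).$$
These conditions are compatible by (7). By Lemma 1, every endomorphism of $\mathcal V$ on a fibre of $\varpi$ is scalar.

By (26), the formula
$$\mathcal A=d-\kappa^{-1}(L\,dz+M\,dt)+\tfrac1N\,d\log\vartheta(z)$$
defines a connection on $\mathcal V$ over $\mathbb D$. It has logarithmic poles along the four sections $z=z_k$, and it is flat by (a).

In the coordinates $(\zeta,t)$ with $\zeta=z-z_k$, we have $L\,dz+M\,dt=L\,d\zeta+M^{(k)}dt$. So the $dt$-component of $\mathcal A$ is holomorphic at $\zeta=0$. Parallel transport in $t$ then identifies $(\mathcal V,\mathcal A)$ near the $k$-th section with the pullback of a fixed logarithmic connection $\mathcal A_k$ on a $\zeta$-disc.

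*Extension to $\mathbb H$.* The complement of the four sections in $\mathcal E$ is topologically a product over $\mathbb H$. The local system of $\mathcal A$ therefore extends to this whole complement.

Choose disjoint thin tubes $\{|z-z_k|<\epsilon(\tau)\}$ around the sections, and put the pullback of $\mathcal A_k$ on the $k$-th tube. On each punctured tube, the two local systems are identified over $\mathbb D$. This identification extends to the whole punctured tube, because the inclusion of the part over $\mathbb D$ is a homotopy equivalence.

Gluing gives a bundle with logarithmic connection $(\mathcal V',\mathcal A')$ on $\mathcal E$ that equals $(\mathcal V,\mathcal A)$ over $\mathbb D$.

*Recovering $S$.* The sheaf $\varpi_*\mathcal Hom(\mathcal V,\mathcal V')$ is coherent by Grauert's theorem. Over $\mathbb D$ it is generated by the identity. Since $\mathbb H$ is Stein, Cartan's Theorem A gives a global homomorphism $\Phi:\mathcal V\to\mathcal V'$ whose restriction over $\mathbb D$ is multiplication by a function of $\tau$ that is not identically zero.

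Let $\Phi_0$ be the restriction of $\Phi$ to the section $z=0$, along which $\mathcal V$ is trivialized by $y\mapsto y(0)$. Then
$$\Phi_0^{-1}\,\big(\operatorname{Res}_{z=0}\mathcal A'\big)\,\Phi_0$$
is a meromorphic matrix function on $\mathbb H$. On $\mathbb D$ it equals $-\kappa^{-1}S(\tau)$ plus a constant matrix, because $\operatorname{tr}S$ is constant. Hence $S$ extends meromorphically to $\mathbb H$. ∎
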